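\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\hG}{\widehat G}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\fh}{\mathfrak h}
\numberwithin{equation}{section}
\newtheorem{specialtheorem}{Theorem}
\renewcommand{\thespecialtheorem}{\Alph{specialtheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A short proof of exponential mixing for accessible isometric extensions of Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siddiqi's theorem that locally $G$-accessible isometric extensions of transitive Anosov flows mix exponentially, of all orders, for equilibrium measures with doubling unstable conditionals. As in the original argument, the base flow is not jointly integrable, and the strong stable foliation is $C^1$ in the extension as well as in the base. The proof uses neither symbolic dynamics nor Dolgopyat operators. Going once around a small stable--unstable rectangle gives a Poincar\'e inequality, and this makes one explicit linear operator a strict contraction, uniformly in the frequency.
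\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Hyperbolicity does not by itself decide how fast a flow mixes, because nothing is expanded or contracted along the orbits. An isometric extension adds further neutral directions. In all of them, mixing has to come from the failure of small rectangles with stable and unstable sides to close up.

Dolgopyat \cite{Dol98} turned this failure into exponential decay of correlations for Anosov flows whose strong foliations are $C^1$ and not jointly integrable; see \cite{BW20} for later developments. He then treated compact group extensions of expanding maps \cite{Dol02}, and Winter and Sarkar carried the method over to hyperbolic frame flows \cite{SW21}. Siddiqi \cite{Sid} developed these ideas into an accessibility criterion for isometric extensions of Anosov flows. Our purpose is to give a short proof of that criterion.

\begin{specialtheorem}\label{main}
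Let $g_t$ be a smooth transitive Anosov flow on a closed manifold $N$, and let $\nu$ be the equilibrium measure of a H\"older potential, with diametrically regular unstable conditional measures. Let $G$ be a compact connected group of isometries acting transitively on a closed manifold $F$, with invariant probability $\omega$, and let $f_t\colon M\to M$ be a $G$-extension of $g_t$ with fiber $F$. Assume, as is done throughout \cite{Sid}, that
\begin{itemize}
\item[(i)] the strong foliations of $g_t$ are not jointly integrable;
\item[(ii)] the strong stable foliation of $g_t$ is $C^1$, and $M$ has $C^1$ local trivializations that are constant along the strong stable leaves and the orbits of $f_t$.
\end{itemize}
If $f_t$ is locally $G$-accessible, then it is exponentially mixing of all orders for the measure $\mu$ given locally by $\nu\times\omega$.
\end{specialtheorem}

Condition (i) and the second half of (ii) appear in the text of \cite{Sid}, but not in its displayed Theorem~A. Condition (i) enters through the restriction, made in the introduction there, to the flows of \cite{Dol98}. Without it the statement is false. The trivializations in (ii) are adopted in \cite[\S1.2 and \S3]{Sid}, and the estimates of \cite[\S4]{Sid} depend on the $C^1$ norm of the resulting cocycle. Their existence is treated there as automatic, but it does not follow from regularity of the base. Remark~\ref{examples} gives examples for both points.

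Thus Theorem~\ref{main} covers every system to which the argument of \cite{Sid} applies, but \emph{we do not prove the stronger statement in which the second half of} (ii) \emph{is deleted}. In particular, we make no claim about general frame flows in variable curvature. For these, see the much longer work of Wu \cite{Wu}; for rapid mixing without regularity assumptions, see \cite{PZ}. In other respects we need less than \cite{Sid}: the unstable foliation need not be $C^1$, the group need not be normal in the isometry group of $F$, and global accessibility suffices.

The proof in \cite{Sid} codes the flow by a Markov partition. It then dominates the iterates of a transfer operator by positive functions from a cone, lowering these by bump functions that are chosen anew at each step. We work on $M$ itself, with a linear operator $\mathcal L_z$ that flows for a fixed time $T$ and then averages along weak stable plaques. Regularity is measured by a norm $\|\cdot\|_u$ that involves only the $L^2$ norm of the pointwise H\"older constant along unstable leaves. The central estimate is the following.

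\begin{specialtheorem}\label{gap}
Under the hypotheses of Theorem~\ref{main}, there are $T,\sigma>0$ and $\delta\in(0,1)$ such that
\[
\|\mathcal L_z^n\varphi\|_{L^2(\mu)}\le(1-\delta)^n\|\varphi\|_u
\]
whenever $n\ge0$, $|\Re z|\le\sigma$, and $\varphi$ is a continuous eigenfunction of the fiberwise Laplacian with mean zero.
\end{specialtheorem}

The reason is simple. A function cannot be almost constant along all four sides of a rectangle whose holonomy moves it. Flowing makes a function almost constant along unstable sides, so it must vary along stable sides, and averaging removes a fixed fraction of its $L^2$ norm. This fraction does not depend on $T$. Taking $T$ large therefore repairs the regularity lost in averaging.

The same estimate handles H\"older potentials, low frequencies and the trivial representation, so mixing of the base is proved along the way. Apart from textbook facts, we quote only the existence of strong foliations and the local product structure of equilibrium measures.

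Several ideas are borrowed. The scale at which we look for cancellation, and the role of doubling, are those of \cite{Dol98}. Section~\ref{snli} shortens the corresponding part of \cite{Sid}, which rests on the transitivity groups of Brin \cite{Bri75} and Dolgopyat \cite{Dol02} and also uses the Casimir operator. Stable averages replace coding in \cite{Liv04,BL12}. Twisted stable averages, with a continuation like \eqref{difference}, occur for time changes of homogeneous flows in \cite{DQ}, and four-corner arguments in $L^2$ occur in \cite{DJ18,Wu}. Our seminorm is of Haj\l asz type \cite{Haj96}, and adding a small multiple of it to the $L^2$ norm is a device familiar from hypocoercivity \cite{Vil09}. Deducing multiple mixing from one-sided regularity is standard; see \cite{Dol04,Wu}. What we believe to be new is the replacement of Dolgopyat's construction by the two inequalities of Section~\ref{sbounds}.

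\section{Preliminaries}

The hypotheses of Theorem~\ref{main} are in force throughout. Constants $C,c>0$ may change from line to line. They never depend on the observables or on the frequencies $\rho$ and $z$, and outside Section~\ref{soperators} they do not depend on $T$.

\subsection{Dynamical preliminaries}

Write $W^{ss}$, $W^{su}$ and $W^{ws}$ for the strong stable, strong unstable and weak stable foliations of $g_t$, and $d^s,d^u$ for distances within strong leaves. By transitivity, $N$ is connected and every leaf of $W^{ws}$ is dense \cite{FH19}.

\begin{definition}
The flow $f_t$ is \emph{exponentially mixing of all orders} if for each $\alpha\in(0,1]$ and $k\ge1$ there are $C,c>0$ with
\[
\Bigl|\int\prod_{i=0}^k\varphi_i\circ f_{t_i}\,d\mu-\prod_{i=0}^k\int\varphi_i\,d\mu\Bigr|
\le Ce^{-c\min_{i\ne j}|t_i-t_j|}\prod_{i=0}^k\|\varphi_i\|_{C^\alpha}
\]
for all $\varphi_i\in C^\alpha(M)$ and $t_i\in\R$. It is enough to check this for small $\alpha$.
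\end{definition}

That $f_t$ is a \emph{$G$-extension} means that $\pi\colon M\to N$ is a smooth bundle with structure group $G$, and that $f_t$ is a smooth flow covering $g_t$ which acts between fibers by elements of $G$. Replacing $F$ by $G$ in the same atlas gives a principal bundle, with a flow that commutes with the right action of $G$ and has $(M,f_t,\mu)$ as a smooth factor. Our hypotheses concern only the $G$-valued transition maps and cocycles. We may therefore assume that $F=G$.

The flow $f_t$ has strong stable and unstable foliations \cite{Bri75,HPS77}. They are invariant under $f_t$ and $G$, they are tangent to continuous distributions, and each leaf projects diffeomorphically onto a strong leaf of $g_t$. For some $\kappa>0$ and all $t\ge0$,
\begin{equation}\label{contract}
d(f_tp,f_tq)\le Ce^{-\kappa t}d^s(\pi p,\pi q),\qquad
d(f_{-t}p,f_{-t}q)\le Ce^{-\kappa t}d^u(\pi p,\pi q)
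\end{equation}
for $p,q$ on a common stable, respectively unstable, leaf. We choose $\kappa$ so that $d^s$ and $d^u$ contract at this rate too. For $x'\in W^{su}(x)$, sliding along unstable leaves defines a map of fibers $\Theta_{x,x'}\colon M_x\to M_{x'}$.

To treat time as one more fiber direction, put $\hG=G\times\R$, with Lie algebra $\hg=\mathfrak g\oplus\R$. Then $\hM=M\times\R$ is a principal $\hG$-bundle over $N$, with the flow $\hat f_t(p,a)=(f_tp,a-t)$. A \emph{path} will mean a finite concatenation of arcs of strong leaves and orbits in $N$. Paths lift to $\hM$: strong arcs lift along strong leaves with $a$ fixed, and orbit arcs lift along $\hat f_t$. If the lift of a closed path starts at $p$ and ends at $p\gamma$, we call $\gamma\in\hG$ its \emph{holonomy} at $p$.

\begin{definition}
The flow $f_t$ is \emph{$G$-accessible} if, at some point, every element of $G\times\{0\}$ is the holonomy of a closed path made of strong arcs. It is \emph{locally $G$-accessible} if this can be done at every point, with the vertices in an arbitrarily small ball.
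\end{definition}

Only the first property will be used.

\begin{remark}\label{examples}
These examples play no part in the proof.

(a) Lift a hyperbolic automorphism of $\mathbb T^2$ of determinant one to an automorphism of a Heisenberg nilmanifold, and suspend both maps with constant roof. This is a circle extension with smooth foliations and smooth invariant measure. A small rectangle rotates the fiber in proportion to its area, so repeated circuits give every rotation. The extension is locally accessible, but even its base is not mixing. So (i) cannot be dropped.

(b) Let $g_t$ be the geodesic flow of a closed hyperbolic surface. Near a closed orbit there are coordinates in which $g_t(a,u,s)=(a+t,e^tu,e^{-t}s)$ and the $s$-lines are strong stable leaves. Take $\phi\in C^\infty(N)$ equal to $us$ near this orbit, and let $f_t$ rotate the circle over $x$ by $\int_0^t\phi(g_{t'}x)\,dt'$. The stable holonomy from $(0,u,s)$ to $(0,u,0)$ is the rotation by
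\[
\int_0^\infty\bigl(\phi(g_t(0,u,s))-\phi(g_t(0,u,0))\bigr)\,dt=us\log(1/|u|)+O(|u|).
\]
Indeed, the integrand equals $us$ for a time $\log(1/|u|)+O(1)$, and it is always $O(e^{-t})$. This function is not $C^1$, so (ii) fails although the foliations of the base are analytic.
\end{remark}

\subsection{Product boxes}

Given $x_0\in N$, take small open discs $U\subset W^{su}(x_0)$ and $S\subset W^{ws}(x_0)$ around $x_0$, and view $U$ as a ball in $\R^d$ through a smooth chart. Writing $(u,s)$ for the point $W^{ws}_{\rm loc}(u)\cap W^{su}_{\rm loc}(s)$ identifies $U\times S$ with an open set $Q\subset N$, which we call a \emph{box}. We take boxes so small that their plaques have diameter less than $1$ and the objects below are defined on a much larger neighborhood.

Define $\tau\colon Q\to\R$ by $(u,s)\in W^{ss}_{\rm loc}(g_{\tau(u,s)}u)$. Since $W^{ss}$ is $C^1$, both $u$ and $\tau$ are $C^1$ functions on $Q$. In particular $u$ is a $C^1$ coordinate on each unstable plaque $U\times\{s\}$, and $|u-u'|$ is uniformly comparable to $d^u((u,s),(u',s))$.

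Over $Q$ we always use a trivialization $M|_Q=Q\times G$ as in (ii), and we give $((x,\gamma),a)\in\hM$ the fiber coordinate $(\gamma,a+\tau(x))\in\hG$. This coordinate is $C^1$, and it is constant along lifts of paths in a weak stable plaque $\{u\}\times S$. The lift of an unstable arc from $(u,s)$ to $(u',s)$ multiplies it on the left by an element $\theta_s(u,u')\in\hG$, whose $\R$-component is $\tau(u',s)-\tau(u,s)$. Put
\[
X(u,s)=\partial_{u'}\theta_s(u,u')\big|_{u'=u}\colon\R^d\to\hg .
\]
The graph of $X(u,s)$ is the image of an unstable subspace under the derivative of our $C^1$ coordinates, so $X$ is continuous. The rectangle $(u,s)\to(u',s)\to(u',s')\to(u,s')\to(u,s)$ multiplies the fiber coordinate by
\[
\Delta=\Delta(u,u',s,s')=\theta_{s'}(u,u')^{-1}\theta_s(u,u').
\]
Along the segment $u'=u+tw$ we have $\dot\theta_s\theta_s^{-1}=X(u',s)w$. Hence, uniformly on the box,
\begin{equation}\label{taylor}
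d(\Delta,e)\le C|u'-u|,\qquad
\Delta=\exp\Bigl(\bigl(X(u,s)-X(u,s')\bigr)(u'-u)+o(|u'-u|)\Bigr).
\end{equation}
Joint integrability of the strong foliations means that the $\R$-component of $\Delta$ vanishes identically in every box.

\begin{theorem}[Local product structure; \cite{Hay94}, see also {\cite[\S3]{Cli}}]
On each box,
\[
d\nu=h(u,s)\,d\nu^u(u)\,d\nu^s(s),
\]
where $\nu^u$ and $\nu^s$ are finite measures of full support on $U$ and $S$, and $\log h$ is bounded and H\"older continuous.
\end{theorem}

Moving a factor into $\nu^u$, we arrange that $\int h(u,s)\,d\nu^s(s)=1$ for every $u$. The conditional probability of $\nu$ on the weak stable plaque of $x=(u,s)$ is then $\nu_x=h(u,\cdot)\,\nu^s$. \emph{Diametric regularity}, or doubling, says that
\begin{equation}\label{doubling}
\nu^u(B_{2r}(u))\le C\nu^u(B_r(u))
\end{equation}
for small $r$, uniformly on compact subsets of $U$. It suffices to assume this on one open piece of one unstable leaf. Indeed, every weak stable leaf meets that piece, and holonomy along $W^{ws}$ is locally bi-Lipschitz and changes $\nu^u$ by a density bounded above and below.

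Fix finitely many boxes $Q=U\times S$, with relatively compact open sub-boxes $Q'=U'\times S'$ and compact sets $K\subset Q'$, so that the sets $K$ cover $N$. For each box fix a smooth $\chi\colon N\to[0,1]$, supported in $Q$ and equal to $1$ on $Q'$. Choose $\epsilon\in(0,1)$ so that the unstable $\epsilon$-ball around any point of $\supp\chi$ lies in a plaque of $Q$. Finally, fix any $\alpha\in(0,1]$ for which all the densities $h$ are $\alpha$-H\"older.

\subsection{Representation theory}

Give $G$ a bi-invariant metric and $\hG$ the product metric. Decompose $L^2(G)=\bigoplus_\rho V^\rho$ into eigenspaces of the nonnegative Laplacian. Here $\rho$ denotes the left regular representation on the finite-dimensional space $V^\rho$, and we write $|\rho|^2$ for the eigenvalue. By Weyl's law, $\sum_\rho(1+|\rho|^2)^{-m}<\infty$ for $m=\dim G$.

For $b\in\R$ define a unitary representation of $\hG$, and its frequency, by
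\[
\rho_b(\gamma,a)=e^{iba}\rho(\gamma),\qquad\lambda=(|\rho|^2+b^2)^{1/2}.
\]
The Laplacian is the Casimir operator, so for every orthonormal basis $(Y_i)$ of $\hg$,
\begin{equation}\label{casimir}
\sum_i|d\rho_b(Y_i)\xi|^2=\lambda^2|\xi|^2\qquad(\xi\in V^\rho).
\end{equation}
In particular $\|d\rho_b(Y)\|\le\lambda|Y|$. Diagonalizing the skew-adjoint operator $d\rho_b(Y)$ gives
\begin{equation}\label{rotation}
\|\rho_b(\gamma)-I\|\le\min\bigl(2,\lambda\,d(\gamma,e)\bigr),\qquad
|\rho_b(\exp Y)\xi-\xi|\ge\tfrac12|d\rho_b(Y)\xi|\quad\text{if }\lambda|Y|\le1 .
\end{equation}

For functions, $\|\cdot\|$ denotes the norm of $L^2(\mu)$ or $L^2(\nu)$. Given a continuous $\varphi\colon M\to\mathbb C$ and $R>0$, set
\[
D_R\varphi(x)=\sup_{0<d^u(x,x')<R}\frac{\|\varphi\circ\Theta_{x,x'}-\varphi\|_{L^2(M_x)}}{d^u(x,x')^\alpha},
\qquad\|\varphi\|_u=\|\varphi\|+\|D_\epsilon\varphi\| .
\]
The function $D_R\varphi$ is lower semicontinuous on $N$. Let $\mathcal B_\rho$ be the space of continuous $\varphi$ with $\int\varphi\,d\mu=0$ and $\|\varphi\|_u<\infty$ whose restriction to each fiber lies in $V^\rho$. The fiberwise projections $\varphi\mapsto\varphi^\rho$ commute with the flow and with $\Theta$, so $\|\varphi^\rho\|_u\le\|\varphi\|_u$.

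In a box, and for given $b$, we write $\tilde\varphi(x)=e^{ib\tau(x)}\varphi(x,\cdot)\in L^2(G)$. For $\varphi\in\mathcal B_\rho$, $x=(u,s)$ and $x'=(u',s)$, the definitions give
\begin{equation}\label{side}
\bigl|\tilde\varphi(x')-\rho_b(\theta_s(u,u'))\tilde\varphi(x)\bigr|
=\|\varphi\circ\Theta_{x,x'}-\varphi\|_{L^2(M_x)}
\le C|u-u'|^\alpha D_1\varphi(x).
\end{equation}

\section{Twisted transfer operators}\label{soperators}

We now define $\mathcal L_z$ and deduce Theorem~\ref{main} from Theorem~\ref{gap}. For each of our boxes $Q$ and each $z\in\mathbb C$, put
\[
(A^Q_z\varphi)(x,\gamma)=\chi(x)\int\chi(y)\Bigl(\varphi(x,\gamma)-e^{z(\tau(y)-\tau(x))}\varphi(y,\gamma)\Bigr)\,d\nu_x(y)
\]
over $Q$, and $A^Q_z\varphi=0$ elsewhere. Let $A_z$ be the arithmetic mean of the $A^Q_z$. It preserves continuity and commutes with the projections $\varphi\mapsto\varphi^\rho$. Conditional expectation contracts $L^2$ and $\tau$ is bounded, so $A_z$ is an entire family of bounded operators on $L^2(\mu)$, with
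\begin{equation}\label{lipschitz}
\|A_z-A_{z'}\|\le C|z-z'|\qquad(|\Re z|,|\Re z'|\le1).
\end{equation}
The measure $d\nu_x(y)\,d\nu(x)$ is symmetric in $x$ and $y$. Consequently $\int(A_z\varphi)\,\psi\,d\mu=\int\varphi\,A_{-z}\psi\,d\mu$, and
\begin{equation}\label{energy}
\langle A^Q_{ib}\varphi,\varphi\rangle=\frac12\iint\chi(x)\chi(y)\,|\tilde\varphi(x)-\tilde\varphi(y)|^2\,d\nu_x(y)\,d\nu(x).
\end{equation}
The right side is at most the integral of the conditional variance of $\tilde\varphi$, hence at most $\|\varphi\|^2$. Thus $0\le A_{ib}\le I$, and so
\begin{equation}\label{loss}
\|(I-A_{ib})\varphi\|^2\le\|\varphi\|^2-\langle A_{ib}\varphi,\varphi\rangle .
\end{equation}

\begin{definition}
Given $T>0$, write $\varphi_T=\varphi\circ f_{-T}$ and $\Pi\varphi=\varphi-\int\varphi\,d\mu$. The \emph{twisted transfer operator} is
\[
\mathcal L_z\varphi=e^{-zT}\,\Pi\,(I-A_z)\,\varphi_T .
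\]
\end{definition}

For the rest of this section we assume Theorem~\ref{gap}, and shrink $\sigma$ so that $2\sigma\le\min(1,\kappa)$.

\begin{lemma}\label{laplace}
Let $\varphi\in\mathcal B_\rho$, and let $\psi\in C^1(M)$ have mean zero. Then
\[
\ell_z(\varphi)=\int_0^\infty e^{-zt}\int\varphi\cdot(\psi\circ f_t)\,d\mu\,dt\qquad(\Re z>0)
\]
extends holomorphically to the strip $|\Re z|<\sigma$, where it is bounded by $C\|\varphi\|_u\|\psi\|_{C^1}$.
\end{lemma}

\begin{proof}
We have $\ell_z(\varphi)=\int\varphi\,\Psi_z\,d\mu$, with $\Psi_z=\int_0^\infty e^{-zt}\psi\circ f_t\,dt$. Let $x,y$ lie on one weak stable plaque of a box, and put $p=(x,\gamma)$, $q=(y,\gamma)$ and $a=\tau(y)-\tau(x)$. Then $q$ is on the local strong stable leaf of $f_ap$, and
\begin{equation}\label{difference}
\Psi_z(p)-e^{-za}\Psi_z(q)=\int_0^ae^{-zt}\psi(f_tp)\,dt+e^{-za}\int_0^\infty e^{-zt}\bigl(\psi(f_{t+a}p)-\psi(f_tq)\bigr)\,dt .
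\end{equation}
By \eqref{contract}, the right side is holomorphic and bounded by $C\|\psi\|_{C^1}$ on the strip. The same holds for $A_{-z}\Psi_z$, which is a weighted average of these differences.

Split the integral defining $\ell_z$ at time $T$. Since $\ell_z$ vanishes on constants, we obtain
\[
\ell_z(\varphi)=E_z(\varphi)+\ell_z(\mathcal L_z\varphi),
\]
where
\[
E_z(\varphi)=\int_0^Te^{-zt}\int\varphi\cdot(\psi\circ f_t)\,d\mu\,dt+e^{-zT}\int\varphi_T\,A_{-z}\Psi_z\,d\mu .
\]
On the strip, $E_z$ is a holomorphic family of functionals on $L^2(\mu)$ of norm at most $C\|\psi\|_{C^1}$. For $0<\Re z<\sigma$ the functional $\ell_z$ is also bounded on $L^2(\mu)$, so iteration and Theorem~\ref{gap} give $\ell_z(\varphi)=\sum_{n\ge0}E_z(\mathcal L_z^n\varphi)$. By Theorem~\ref{gap} again, this series converges uniformly on the whole strip, with the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
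First let $\varphi\in\mathcal B_\rho$, let $\psi$ be smooth with mean zero, and put $\beta(t)=\int\varphi\cdot(\psi\circ f_t)\,d\mu$. If $Z$ generates $f_t$, then $\beta_2=(1+\partial_t)^2\beta$ is the correlation function of $\varphi$ and $(1+Z)^2\psi$. The function
\[
\beta(t)-\bigl(\beta(0)+(\beta(0)+\beta'(0))\,t\bigr)e^{-t}
\]
vanishes at $0$ together with its derivative, so its Laplace transform is $(1+z)^{-2}\hat\beta_2(z)$. By Lemma~\ref{laplace} we may move the inversion integral to the line $\Re z=-\sigma/2$. This gives
\[
|\beta(t)|\le Ce^{-\sigma t/2}\|\varphi\|_u\|\psi\|_{C^3}\qquad(t\ge0).
\]

Next let $\varphi$ be any continuous function of mean zero with $\|\varphi\|_u<\infty$. The fiberwise Laplacian $\mathcal C$ commutes with $f_t$, so
\[
\int\varphi\cdot(\psi\circ f_t)\,d\mu=\sum_\rho(1+|\rho|^2)^{-m}\int\varphi^\rho\cdot\bigl((1+\mathcal C)^m\psi\bigr)\circ f_t\,d\mu .
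\]
This is bounded by $Ce^{-\sigma t/2}\|\varphi\|_u\|\psi\|_{C^l}$, where $l=2m+3$. A function $\psi\in C^\alpha(M)$ has mollifications $\psi_\eta$ with $\|\psi-\psi_\eta\|_\infty\le C\eta^\alpha\|\psi\|_{C^\alpha}$ and $\|\psi_\eta\|_{C^l}\le C\eta^{-l}\|\psi\|_\infty$. Taking $\eta=e^{-\sigma t/(4l)}$ and subtracting means, we get
\begin{equation}\label{twopoint}
\Bigl|\int\varphi\cdot(\psi\circ f_t)\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\Bigr|\le Ce^{-ct}\|\varphi\|_u\|\psi\|_{C^\alpha}
\end{equation}
for all continuous $\varphi$, all $\psi\in C^\alpha(M)$ and all $t\ge0$.

Finally, order the times so that $t_0\le\dots\le t_k$, and put $\varphi=\prod_{i<k}\varphi_i\circ f_{t_i-t_{k-1}}$. Only nonpositive times occur here, so \eqref{contract} gives $\|\varphi\|_u\le Ck\prod_{i<k}\|\varphi_i\|_{C^\alpha}$. Now \eqref{twopoint}, with $\psi=\varphi_k$ and $t=t_k-t_{k-1}$, splits off the last factor. Induction on $k$ finishes the proof.
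\end{proof}

\section{Uniform local non-integrability from accessibility}\label{snli}

Accessibility and condition (i) are used only in the next proposition.

\begin{proposition}\label{span}
For each box and each $(u,s)\in Q'$, the vectors $\bigl(X(u,s)-X(u,s')\bigr)w$, with $s'\in S'$ and $w\in\R^d$, span $\hg$.
\end{proposition}

\begin{proof}
Let $p\in\hM$ lie over $x$, and let $y\in W^{ss}(x)$. A point $x'\in W^{su}(x)$ near $x$ slides along its weak stable leaf to a point $y'\in W^{su}(y)$ near $y$. Differentiate the holonomy at $p$ of the rectangle $x\to x'\to y'\to y\to x$ with respect to $x'$, at $x'=x$. This gives a linear map $\Omega(p,y)\colon T_xW^{su}\to\hg$.

The flow preserves holonomies, so $\Omega(\hat f_tp,g_ty)\circ dg_t=\Omega(p,y)$. After flowing forward, we may thus assume that $x=(u,s)$ and $y=(u,s')$ lie on one plaque of a box. If $p$ has fiber coordinate $\gamma$, then
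\begin{equation}\label{omega}
\Omega(p,y)=\Ad_\gamma^{-1}\bigl(X(u,s)-X(u,s')\bigr).
\end{equation}
In particular $\Omega$ exists and is continuous. Let $\fh_R(p)$ be the span of the images of the maps $\Omega(p,y)$ with $d^s(x,y)<R$, and let $\fh=\fh_\infty$. Then $\fh$ is flow invariant and $\fh(p\gamma)=\Ad_\gamma^{-1}\fh(p)$. It is also constant along strong stable leaves, because any three points of a leaf eventually share a plaque, where the differences in \eqref{omega} are additive.

\emph{Step 1: $\fh$ is continuous, and $\fh_R=\fh$ for all $R>0$.}
Choose a basis of $\fh(p)$ consisting of vectors $\Omega(p,y_i)w_i$. Moving $y_i$ and $w_i$ continuously with $p$ gives independent vectors of $\fh$ at nearby points. So $\dim\fh$, which is a function on $N$, is maximal on an open set. It is constant along weak stable leaves, and each of these is dense, so it is constant. The same local bases now show that $\fh$ is continuous and, by compactness of $N$, that $\fh=\fh_{R_0}$ for some finite $R_0$. For any $R>0$ and large $t$ we then have $\fh(p)=\fh_{R_0}(\hat f_{-t}p)\subset\fh_R(p)$. It remains to prove that $\fh=\hg$.

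\emph{Step 2: $\fh$ is a constant ideal.}
Since $\R$ is central in $\hG$, the function $\fh$ descends to the compact space $M$. There it is uniformly continuous and flow invariant, hence constant along strong unstable leaves by \eqref{contract}. It is therefore constant along all lifted paths. By accessibility it is constant on one fiber, and so everywhere, as any two points of $N$ are joined by a path. Equivariance now shows that $\fh$ is $\Ad$-invariant. Let $H\subset\hG$ be the corresponding connected normal Lie subgroup, which need not be closed.

\emph{Step 3: the bundle is flat modulo $H$.}
In a box, $X(u,s)-X(u,s')$ takes values in $\fh$ if the two points share a strong stable plaque. It vanishes if they share an orbit segment, since the flow preserves unstable leaves and the fiber coordinate. So it takes values in $\fh$ for all $s,s'$. Along $u'=u+tw$ we have
\[
\dot\Delta\Delta^{-1}=\Ad_{\theta_{s'}(u,u')}^{-1}\bigl(X(u',s)-X(u',s')\bigr)w\in\fh,
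\]
and hence $\Delta\in H$. In other words, $\theta_s(u,u')$ is independent of $s$ modulo $H$. Modulo $H$, transport along a path inside a box therefore depends only on its endpoints, and the holonomy of any closed path in $N$ depends only on its homotopy class.

\emph{Step 4: conclusion.}
The group $\pi_1(N)$ is countable, so by accessibility countably many cosets of $H$ cover $G\times\{0\}$. If there were $Y\in\mathfrak g\setminus\fh$, the curve $\exp(tY)$ would be nowhere tangent to these cosets and would meet each of them at only countably many times, which is absurd. Thus $\fh$ is $\mathfrak g$ or $\hg$. In the first case every $\Delta$ has zero $\R$-component, contrary to (i).
\end{proof}

Doubling turns this into a statement about a definite proportion of rectangles.

\begin{proposition}\label{nli}
For each $\lambda_0>0$ there are $\eta,c>0$ with the following property. Suppose that $\lambda\ge\lambda_0$, and put $r=\eta/\lambda$. Then for each box, each $(u,s)\in K$ and each $\xi\in V^\rho$, we have $B_r(u)\subset U'$ and
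\[
\frac1{\nu^u(B_r(u))}\int_{B_r(u)}\int_{S'}\bigl|\rho_b(\Delta(u,u',s,s'))\xi-\xi\bigr|^2\,d\nu^s(s')\,d\nu^u(u')\ge c|\xi|^2 .
\]
The number $\eta$ may be taken arbitrarily small, with $c$ depending on it.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the compact set of seminorms $q$ on $\hg$ for which $q^2$ is a quadratic form of trace $1$. By Proposition~\ref{span}, for each $(u,s)\in K$ and $q\in\mathcal P$ there are a ball $W\subset B_1(0)\subset\R^d$, a nonempty open set $S''\subset S'$ and a number $c_1>0$ such that
\[
q\bigl((X(u,s)-X(u,s'))w\bigr)\ge 2c_1\qquad(w\in W,\ s'\in S'').
\]
After halving $c_1$, the same choice works for all nearby $(u,s)$ and $q$. By compactness, finitely many pairs $(W,S'')$ and a single $c_1$ suffice.

Let $|\xi|=1$. By \eqref{casimir}, the seminorm $q(Y)=|d\rho_b(Y)\xi|/\lambda$ belongs to $\mathcal P$. Take $u'\in u+rW$ and $s'\in S''$. If $\eta$ is small, then so is $r\le\eta/\lambda_0$, and \eqref{taylor} gives $\Delta=\exp Y$ with $q(Y)\ge c_1r$ and $\lambda|Y|\le C\eta\le1$. By \eqref{rotation}, $|\rho_b(\Delta)\xi-\xi|\ge c_1\eta/2$. Finally, $\nu^s(S'')>0$, and $\nu^u(u+rW)\ge c\,\nu^u(B_r(u))$ by \eqref{doubling}.
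\end{proof}

\section{\texorpdfstring{Spectral bounds for $\mathcal L_z^n$}{Spectral bounds}}\label{sbounds}

Fix $\rho$ and $b=\Im z$, and abbreviate
\[
[\varphi]_R=(1+\lambda)^{-\alpha}\|D_R\varphi\| .
\]
We need two inequalities. The first says that a function which is regular along unstable leaves must vary along stable ones.

\begin{lemma}[Poincar\'e inequality]\label{poincare}
There is $\delta\in(0,\frac18)$, independent of $\rho$ and $b$, such that
\[
8\delta\|\varphi\|^2\le\langle A_{ib}\varphi,\varphi\rangle+[\varphi]_1^2\qquad(\varphi\in\mathcal B_\rho).
\]
\end{lemma}

\begin{proof}
By \eqref{energy} and the product structure, in each box
\begin{equation}\label{stable}
\int_{U'}\int_{S'}\int_{S'}|\tilde\varphi(u,s)-\tilde\varphi(u,s')|^2\,d\nu^s(s)\,d\nu^s(s')\,d\nu^u(u)\le C\langle A_{ib}\varphi,\varphi\rangle .
\end{equation}

\emph{Small frequencies.} If $\lambda=0$, then $\varphi$ is a function on $N$. Put $\mathcal E=\langle A_0\varphi,\varphi\rangle+\|D_1\varphi\|^2$. On $Q'$ we have
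\[
|\varphi(u,s)-\varphi(u',s')|\le D_1\varphi(u,s)+|\varphi(u',s)-\varphi(u',s')| .
\]
Squaring and integrating, we find that the variance of $\varphi$ on $Q'$ is at most $C\mathcal E$. Two sub-boxes that meet do so in a set of positive measure, so the means of $\varphi$ over them differ by at most $C\mathcal E^{1/2}$. As $N$ is connected and $\varphi$ has mean zero, $\|\varphi\|^2\le C\mathcal E$. By \eqref{lipschitz}, this persists with $A_{ib}$ in place of $A_0$, and $2C$ in place of $C$, when $|b|$ is small. The lemma therefore holds for $\lambda<\lambda_0$, where $\lambda_0>0$ is small and less than every nonzero $|\rho|$.

\emph{All other frequencies.} Let $\lambda\ge\lambda_0$, and take $r=\eta/\lambda$ from Proposition~\ref{nli}. Let $(u,s)\in K$, $u'\in B_r(u)$ and $s'\in S'$, and put $\xi=\tilde\varphi(u,s)$. We compare values of $\tilde\varphi$ along the four sides of the rectangle, using \eqref{side} on the unstable ones:
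\begin{align*}
|\rho_b(\Delta)\xi-\xi|
&=\bigl|\rho_b(\theta_s(u,u'))\xi-\rho_b(\theta_{s'}(u,u'))\xi\bigr|\\
&\le Cr^\alpha D_1\varphi(u,s)+|\tilde\varphi(u',s)-\tilde\varphi(u',s')|\\
&\qquad+Cr^\alpha D_1\varphi(u,s')+|\tilde\varphi(u,s')-\tilde\varphi(u,s)| .
\end{align*}
Square this, average over $u'\in B_r(u)$, and integrate over $s'\in S'$ and $(u,s)\in K$. By Proposition~\ref{nli}, the left side gives at least $c\int_K|\tilde\varphi|^2\,d\nu$. The first and third terms on the right give at most $Cr^{2\alpha}\|D_1\varphi\|^2\le C[\varphi]_1^2$. The fourth is controlled by \eqref{stable}. So is the second, after integrating in $u$ first, because \eqref{doubling} implies
\[
\int_{B_r(u')}\frac{d\nu^u(u)}{\nu^u(B_r(u))}\le C .
\]
Summing over the boxes completes the proof.
\end{proof}

The second inequality says that averaging costs only a bounded amount of regularity.

\begin{lemma}\label{regularity}
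There is $L\ge1$ such that, for all $\rho$ and all $z$ with $|\Re z|\le1$,
\[
[(I-A_z)\varphi]_\epsilon\le L\bigl(\|\varphi\|+[\varphi]_1\bigr)\qquad(\varphi\in\mathcal B_\rho).
\]
\end{lemma}

\begin{proof}
It suffices to bound $[A^Q_z\varphi]_\epsilon$ for one box. By the choice of $\epsilon$, only pairs of points $(u,s)$, $(u',s)$ in $Q$ contribute. With $a=\Re z$ we have
\[
\widetilde{A^Q_z\varphi}(u,s)=\int_S\bigl(k_0(u,s,s')\,\tilde\varphi(u,s)-k_a(u,s,s')\,\tilde\varphi(u,s')\bigr)\,d\nu^s(s'),
\]
where the kernels
\[
k_a(u,s,s')=\chi(u,s)\chi(u,s')h(u,s')e^{a(\tau(u,s')-\tau(u,s))}
\]
are uniformly bounded and uniformly $\alpha$-H\"older in $u$. Put $\Phi=D_1\varphi+(1+\lambda)^\alpha|\tilde\varphi|$. By \eqref{taylor} and \eqref{rotation}, $\|\rho_b(\Delta)-I\|\le C\lambda^\alpha|u-u'|^\alpha$. Together with \eqref{side} on the plaque of $s'$, this gives
\[
\bigl|\tilde\varphi(u',s')-\rho_b(\theta_s(u,u'))\tilde\varphi(u,s')\bigr|\le C|u-u'|^\alpha\,\Phi(u,s')
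\]
for all $s'\in S$, including $s'=s$. The product rule for differences now yields
\[
D_\epsilon(A^Q_z\varphi)(x)\le C\Phi(x)+C\int\Phi\,d\nu_x\qquad(x\in Q).
\]
Conditional expectation contracts $L^2$, so $\|D_\epsilon(A^Q_z\varphi)\|\le C\|\Phi\|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
The constants $\delta$ and $L$ have been fixed without reference to $T$. We show that $\mathcal L_z$ contracts the norm
\[
\mathcal N(\varphi)=\|\varphi\|+\frac\delta L\,[\varphi]_\epsilon
\]
on $\mathcal B_\rho$. Put $\vartheta=\delta/(4L)$. For large $T$, the map $g_{-T}$ sends unstable balls of radius $1$ into balls of radius $\epsilon$, and $D_1\varphi_T\le Ce^{-\alpha\kappa T}(D_\epsilon\varphi)\circ g_{-T}$. Since $\mu$ and $\nu$ are invariant, we can fix $T$ so that
\[
\|\varphi_T\|=\|\varphi\|,\qquad[\varphi_T]_1\le\vartheta[\varphi]_\epsilon .
\]
By \eqref{loss} and Lemma~\ref{poincare},
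\[
\|(I-A_{ib})\varphi_T\|\le\bigl((1-8\delta)\|\varphi\|^2+\vartheta^2[\varphi]_\epsilon^2\bigr)^{1/2}\le(1-4\delta)\|\varphi\|+\vartheta[\varphi]_\epsilon .
\]
Using \eqref{lipschitz}, choose $\sigma\in(0,1]$ so small that $\|A_z-A_{ib}\|\le\delta$ for $|\Re z|\le\sigma$, and that $e^{\sigma T}(1-2\delta)\le1-\delta$. For such $z$, the last estimate and Lemma~\ref{regularity} give
\begin{align*}
\|(I-A_z)\varphi_T\|&\le(1-3\delta)\|\varphi\|+\vartheta[\varphi]_\epsilon,\\
[(I-A_z)\varphi_T]_\epsilon&\le L\|\varphi\|+L\vartheta[\varphi]_\epsilon .
\end{align*}
Adding $\delta/L$ times the second line to the first, we obtain
\[
\mathcal N\bigl((I-A_z)\varphi_T\bigr)\le(1-2\delta)\|\varphi\|+2\vartheta[\varphi]_\epsilon\le(1-2\delta)\,\mathcal N(\varphi).
\]
The projection $\Pi$ does not increase $\|\cdot\|$ and does not change $D_\epsilon$. Hence $\mathcal L_z$ maps $\mathcal B_\rho$ to itself, and $\mathcal N(\mathcal L_z\varphi)\le(1-\delta)\mathcal N(\varphi)$. Since $\|\varphi\|\le\mathcal N(\varphi)\le\|\varphi\|_u$, the theorem follows.
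\end{proof}

\end{document}
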